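# A short proof of the high dimensional efficiency of change point tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aston and Kirch determined how small a mean change in a high dimensional sequence may be if a CUSUM test applied to a projection is still to detect it. We give a short proof of their theorem, including its null asymptotics, for both of their error models and all of their weight functions. The weighted CUSUM process is split into a forward and a backward martingale, after which Lyapunov's central limit theorem and Doob's maximal inequality suffice. The squared CUSUM process splits in the same way. Hence the same lemma yields the null limit and the efficiency of the panel statistic, under weaker moment conditions and with no restriction on the growth of the dimension. The efficiency of random projections follows from Jensen's inequality.

**Keywords:** CUSUM; High Dimensional Efficiency; Martingales; Panel Data; Projections

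**AMS Subject Classification:** 62M10; 60F17

## 1 Introduction

A change in the mean of many parallel series can be sought by aggregating their CUSUM processes (Horváth and Hušková, 2012; Wang et al., 2022) or by first projecting the data. Aston and Kirch (2014, 2018) compared these approaches through their high dimensional efficiency. Their main theorem identifies the efficiency of an arbitrary projection. They then show that, for independent components, the panel statistic loses a factor $d^{1/4}$ against the best projection, while a random projection loses $d^{1/2}$. We write AK for the 2014 arXiv paper and use its numbering. The main theorem is its Theorem 2.4, which incorporates the null limits of its Theorem 2.1 and Corollary 2.3.

The proof in AK has several stages. Rosenthal's inequality bounds the moments of the projected errors. A functional limit theorem is obtained by referring to the convergence and tightness proofs of Billingsley (1968). That theorem is applied to trimmed statistics, and the Hájek–Rényi inequality removes the trimming. The panel comparison needs a second functional limit theorem, which is imported from Horváth and Hušková (2012). Recent work on projections quotes the result of Aston and Kirch (Xu and Rho, 2026), and we know of no shorter proof in the literature.

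This note simplifies the argument in two ways. First, Lyapunov's theorem is applied to the innovations themselves, so no moment inequality for sums is needed. Second, for $x=k/T$ the CUSUM equals $(1-x)a-xb$, where $a$ and $b$ are the normalized sums before and after $k$, and

$$\big((1-x)a-xb\big)^2=(1-x)a^2+xb^2-x(1-x)(a+b)^2. \tag{1.1}$$

Thus the CUSUM and its centered square are both built from a forward and a backward martingale. One elementary lemma on martingales then replaces both functional limit theorems and the trimming of the statistics.

The ingredients have precedents. That finite dimensional convergence of martingales can force tightness goes back to Brown (1971), Loynes (1976) and Aldous (1989). Our Lemma 5.1 is a weighted special case of this principle, proved in full. Its last step is the usual dyadic argument behind inequalities of Hájek–Rényi type. Approximation on a fixed grid is the method of Erdős and Kac (1946). Decompositions like (1.1) are used for $U$-statistics by Csörgő and Horváth (1988), and in high dimensions by Wang et al. (2022), who assume cumulant bounds up to order six. The separation of signal and noise, the Gaussian representation of random directions and the Cauchy–Schwarz arguments for oracles are as in AK.

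Throughout, we observe

$$X_t=\mu+\Delta\,g(t/T)+e_t\in\mathbb R^d,\qquad t=1,\dots,T, \tag{1.2}$$

where $g:[0,1]\to\mathbb R$ is a fixed Riemann integrable function. The errors $e_t=(e_{1,t},\dots,e_{d,t})^\top$ are i.i.d. and centered, with covariance matrix $\Sigma$ and variances $\sigma_i^2>0$. The dimension, $\mu$, $\Delta$ and the error law may all depend on $T$, and limits are taken as $T\to\infty$. The null hypothesis is $H_0:\Delta=0$.

Section 2 states the main theorem and evaluates it for oracle and random projections. Section 3 treats the panel statistic, Section 4 concludes, and Section 5 contains all proofs.

## 2 Change point tests based on projections

### 2.1 High dimensional efficiency

**Definition 2.1** (Aston and Kirch). A statistic $\mathcal T$ has *high dimensional efficiency* $\mathcal E$ if there is a non-degenerate law $L$ such that

1. $\mathcal T\to L$ in distribution under $H_0$;
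2. $\mathcal T\to\infty$ in probability whenever $\sqrt T\,\mathcal E\to\infty$;
3. $\mathcal T\to L$ in distribution whenever $\sqrt T\,\mathcal E\to0$.

### 2.2 Error structure and statistics

Let $p=p_T\in\mathbb R^d$ be a direction with $\tau^2=p^\top\Sigma p>0$. We require one of the two assumptions of AK, in which $\nu>2$ and $C$ do not depend on $T$.

**Assumption A.1.** $e_t=\sum_{j\ge1}a_j\eta_{j,t}$, where $a_j\in\mathbb R^d$ and $\sum_j\|a_j\|^2<\infty$. The $\eta_{j,t}$ are independent, with mean 0, variance 1 and $E|\eta_{j,t}|^\nu\le C$.

**Assumption A.2.** $E|e_{i,t}|^\nu\le C$ for all $i$, and $\|p\|_1^2/\tau^2=o(T^{1-2/\nu})$.

For $x\in[0,1]$ put $x_T=\lfloor Tx\rfloor/T$ and $c_x(t)=1_{\{t\le Tx\}}-x_T$. The CUSUM process and its projection are

$$Z_T(x)=\frac1{\sqrt T}\sum_{t=1}^Tc_x(t)X_t,\qquad U_T(x)=\langle Z_T(x),p\rangle .$$

The weight $w\not\equiv0$ is continuous on $(0,1)$ and satisfies

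$$0\le w(x)\le C\,\big(x(1-x)\big)^{-\alpha}\quad\text{for some }0\le\alpha<1/2 .$$

Since $Z_T(0)=Z_T(1)=0$, we may set $w(0)=w(1)=0$. Write $w_T(x)=w(x_T)$. The max and sum statistics are squared norms in $L^\infty[0,1]$ and $L^2[0,1]$:

$$\mathcal T_\infty=\max_{k\le T}\frac{w^2(k/T)U_T^2(k/T)}{\hat\tau^2}=\frac{\|w_TU_T\|_\infty^2}{\hat\tau^2},\qquad 
\mathcal T_2=\frac1T\sum_{k\le T}\frac{w^2(k/T)U_T^2(k/T)}{\hat\tau^2}=\frac{\|w_TU_T\|_2^2}{\hat\tau^2}.$$

Here $\hat\tau$ is $\tau$ itself or any estimator with $\hat\tau/\tau\to1$ in probability along the sequence of models considered. (Under alternatives, the proof in AK takes $\hat\tau=\tau$.)

### 2.3 Efficiency of projection tests

Let $B$ be a Brownian bridge. The symbol $\Rightarrow$ denotes weak convergence for the supremum norm, which implies weak convergence in $D[0,1]$. Define

$$h(x)=\int_0^xg(t)\,dt-x\int_0^1g(t)\,dt,\qquad \mathcal E_1(\Delta,p)=\frac{|\langle\Delta,p\rangle|}{\tau}.$$

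**Theorem 2.1.** *Let A.1 or A.2 hold, let $q\in\{2,\infty\}$ and put $\lambda_T=\sqrt T\,\mathcal E_1(\Delta,p)$.*

*a) Under $H_0$, $w_TU_T/\hat\tau\Rightarrow wB$. In particular $U_T/\hat\tau\Rightarrow B$.*

*b) If $\lambda_T\to\ell\in[0,\infty)$, then $\mathcal T_q\to\|w(B+\ell h)\|_q^2$ in distribution.*

*c) If $\lambda_T\to\infty$ and $wh\not\equiv0$, then $\mathcal T_q\to\infty$ in probability.*

*d) The distribution function $F_\ell$ of the limit in b) is continuous. If $wh\not\equiv0$ and $F_0(c)>0$, the asymptotic power $1-F_\ell(c)$ is strictly increasing in $\ell$.*

*Hence, if $wh\not\equiv0$, both statistics have high dimensional efficiency $\mathcal E_1(\Delta,p)$.*

*If $p$ is random and independent of the errors and innovations, and the hypotheses hold conditionally on $p$ almost surely, then so do the conclusions.*

Part d) gives convergence of the distribution functions at every point and monotonicity of the power. Both are asserted in AK without a separate argument.

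### 2.4 Oracle and random projections

The next result contains Theorems 2.7–2.9 of AK. The matrix $\Lambda$ is a possibly misspecified covariance.

**Proposition 2.2.** *Let $\Delta\ne0$, let $\Lambda$ be symmetric and positive definite, and put*

$$\rho^2=\frac{\|\Lambda^{-1/2}\Delta\|^2}{\operatorname{tr}(\Lambda^{-1/2}\Sigma\Lambda^{-1/2})}.$$

*a) If $\Sigma$ is invertible, then $\max_p\mathcal E_1(\Delta,p)=\|\Sigma^{-1/2}\Delta\|$, attained at the oracle $p=\Sigma^{-1}\Delta$.*

*b) $\mathcal E_1(\Delta,\Lambda^{-1}\Delta)\ge\rho$, with equality if and only if $\Sigma$ is a multiple of $\Delta\Delta^\top$. The left side is read as $\infty$ if $\tau=0$.*

*c) Let $r$ be uniform on the unit sphere. For each $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$, such that*

$$P\big(C_\epsilon^{-1}\le\mathcal E_1^2(\Delta,\Lambda^{-1/2}r)/\rho^2\le C_\epsilon\big)\ge1-\epsilon .$$

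For $\Lambda=\Sigma$ we have $\rho=d^{-1/2}\|\Sigma^{-1/2}\Delta\|$, so a random projection loses $d^{1/2}$ against the oracle.

## 3 Efficiency of the panel change point test

The statistics of Horváth and Hušková (2012) are functionals of

$$V_T(x)=\frac1{\sqrt d}\sum_{i=1}^d\left(\frac{Z_{T,i}^2(x)}{\sigma_i^2}-x_T(1-x_T)\right).$$

**Assumption A.3.** The components of $e_t$ are independent, $d\to\infty$, and $\kappa_i=Ee_{i,1}^4/\sigma_i^4$ satisfies $\sum_i\kappa_i=O(d)$ and $\max_i\kappa_i=o(d)$.

AK assume independent components with $\sigma_i^2\ge c>0$ and $\sum_iE|e_{i,1}|^\nu=O(d)$ for some $\nu>4$. This gives $\sum_i\kappa_i^{\nu/4}=O(d)$ and hence A.3. They also assume $d/T^2\to0$, which we do not need. The following result therefore contains their Theorems 3.1 and 3.2.

For a Wiener process $W$, put

$$\Gamma(x)=\sqrt2\,(1-x)^2\,W\!\left(\frac{x^2}{(1-x)^2}\right),\quad\Gamma(1)=0,\qquad\mathcal E_2(\Delta)=d^{-1/4}\|\Sigma^{-1/2}\Delta\|.$$

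**Theorem 3.1.** *Let A.3 hold and put $\lambda_T=\sqrt T\,\mathcal E_2(\Delta)$.*

*a) If $\lambda_T\to\ell\in[0,\infty)$, then $w_TV_T\Rightarrow w(\Gamma+\ell^2h^2)$.*

*b) If $\lambda_T\to\infty$, then $w_TV_T/\lambda_T^2\to wh^2$ uniformly, in probability.*

*Hence, if $wh\not\equiv0$, both $\max_xw_TV_T$ and $\int_0^1w_TV_T$ have high dimensional efficiency $\mathcal E_2(\Delta)$.*

## 4 Conclusions

Once the CUSUM process is written in terms of the sums before and after a split point, projection and panel tests can be analyzed by the same argument. They differ only in the scalar central limit theorem that is fed into it, and in whether the signal enters linearly or quadratically.

As in the theorems of AK, the errors here are independent over time. We do not cover the serially dependent panels of Horváth and Hušková (2012). Nor do we revisit the further results of AK on particular estimators and on the panel statistic under a common factor.

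## 5 Proofs

We use two textbook results.

* **Lyapunov's theorem.** Suppose each row of a triangular array consists of independent centered variables. If their variances sum to $s^2+o(1)$, and their absolute moments of some fixed order $\nu>2$ sum to $o(1)$, then the row sums converge in distribution to $N(0,s^2)$.
* **Doob's inequality.** A nonnegative submartingale $N_0,\dots,N_n$ satisfies $P(\max_kN_k\ge1)\le EN_n$.

A third, Anderson's inequality, is needed only for the monotonicity in Theorem 2.1 d) and is stated there.

Every process $Y_T$ below satisfies $Y_T(x)=Y_T(x_T)$, so it is determined by its values on the grid $\{0,1/T,\dots,1\}$. Weak convergence takes place in the uniform closure of such step functions, a separable Banach space containing $C[0,1]$.

Let $\omega(Y_T,\delta)$ be the largest absolute increment between grid points at most $\delta$ apart. Call $(Y_T)$ *regular* if

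$$\lim_{\delta\to0}\limsup_{T\to\infty}P\big(\omega(Y_T,\delta)>\epsilon\big)=0\quad\text{for all }\epsilon>0 .$$

Regularity is preserved by sums and by the reflection $x\mapsto1-x$ of the grid.

If $(Y_T)$ is regular and its finite dimensional distributions converge to those of a continuous process $Y$, then $Y_T\Rightarrow Y$. Indeed, put $\pi_mf(x)=f(\lfloor mx\rfloor/m)$. For bounded Lipschitz $F$ we have $EF(\pi_mY_T)\to EF(\pi_mY)$. Now let $m\to\infty$, using $\|\pi_mY-Y\|_\infty\to0$ and $\|\pi_mY_T-Y_T\|_\infty\le\omega(Y_T,2/m)$ for $T\ge m$.

**Lemma 5.1.** *Let $M_T$ be martingales on the grid with $EM_T^2(x)\le Kx$. Suppose that, for all fixed $x<y$, the increment $M_T(y)-M_T(x)$ has a centered normal limit law with variance at most $K(y-x)$. Let $v$ be continuous on $(0,1]$ with $|v(x)|\le Kx^{-\alpha}$, and put $v(0)=0$. Then $v(x_T)M_T(x)$ is regular.*

**Proof.** Doob's inequality for the submartingale $(|M_T(u)-M_T(x)|/\epsilon-1)_+$, $u\ge x$, gives

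$$P\Big(\sup_{x\le u\le y}|M_T(u)-M_T(x)|\ge2\epsilon\Big)\le E\Big(\frac{|M_T(y)-M_T(x)|}{\epsilon}-1\Big)_+ . \tag{5.1}$$

Note that $(s-1)_+\le\min(s^2,s^4)$ for $s\ge0$. The integrand in (5.1) is bounded in $L^2$, so its expectation converges to the value for the normal limit. That value is at most $3K^2(y-x)^2/\epsilon^4$. Summing over the intervals $[(j-1)/m,j/m]$, $j\le m$, we get

$$\limsup_TP\big(\omega(M_T,1/m)\ge6\epsilon\big)\le\frac{3K^2}{m\epsilon^4}.$$

So $M_T$ is regular. Taking $x=0$ in (5.1) and using the bound $s^2$ gives, for every $T$,

$$P\Big(\sup_{u\le y}|M_T(u)|\ge2\epsilon\Big)\le Ky/\epsilon^2. \tag{5.2}$$

Thus $\|M_T\|_\infty=O_P(1)$, and multiplying $M_T$ by a function continuous on $[0,1]$ preserves regularity. This applies to $v(x\vee\delta)$. Replacing $v(x)$ by $v(x\vee\delta)$ changes the product by at most $2K\sup_{0<u\le\delta}u^{-\alpha}|M_T(u)|$. By (5.2) on the intervals $(2^{-j}\delta,2^{1-j}\delta]$,

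$$P\Big(\sup_{0<u\le\delta}u^{-\alpha}|M_T(u)|>2\epsilon\Big)\le\frac{2K}{\epsilon^2}\sum_{j\ge1}(2^{-j}\delta)^{1-2\alpha},$$

which tends to 0 with $\delta$, uniformly in $T$. ∎

**Proof of Theorem 2.1 a)–c).** By independence, conditioning on a random $p$ leaves the law of the errors unchanged. So let $p$ be deterministic. Changing its sign if necessary, assume $\langle\Delta,p\rangle\ge0$. By Slutsky's lemma we may take $\hat\tau=\tau$. The variables $\xi_t=\langle e_t,p\rangle/\tau$ are i.i.d. with mean 0 and variance 1, and

$$U_T/\tau=U_T^0+\lambda_Th_T,\qquad U_T^0(x)=\frac1{\sqrt T}\sum_tc_x(t)\xi_t,\qquad h_T(x)=\frac1T\sum_tc_x(t)g(t/T). \tag{5.3}$$

*Linear forms.* If $b_t=b_{t,T}$ are uniformly bounded and $T^{-1}\sum_tb_t^2\to s^2$, then

$$T^{-1/2}\sum_tb_t\xi_t\to N(0,s^2)\quad\text{in distribution}. \tag{5.4}$$

Under A.1, $\xi_t=\sum_j\beta_j\eta_{j,t}$ with $\beta_j=\langle a_j,p\rangle/\tau$ and $\sum_j\beta_j^2=1$. Discard a tail of the series with variance at most $1/T$, and apply Lyapunov's theorem to the summands $T^{-1/2}b_t\beta_j\eta_{j,t}$, indexed by $(j,t)$. Since $\sum_j|\beta_j|^\nu\le1$, their $\nu$-th absolute moments sum to $O(T^{1-\nu/2})$.

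Under A.2, Minkowski's inequality gives $E|\xi_t|^\nu\le C(\|p\|_1/\tau)^\nu=o(T^{\nu/2-1})$. This is Lyapunov's condition for the summands $T^{-1/2}b_t\xi_t$.

*The noise.* We have

$$\frac1T\sum_tc_x(t)c_y(t)=x_T\wedge y_T-x_Ty_T. \tag{5.5}$$

By (5.4) and the Cramér–Wold device, the finite dimensional distributions of $w_TU_T^0$ converge to those of $wB$. This limit is continuous on $[0,1]$, because $B$ is Hölder continuous of every order below $1/2$.

Let $S_T(x)=T^{-1/2}\sum_{t\le Tx}\xi_t$, and let $S_T^*$ be the same process for the reversed sample. By (5.4), both satisfy the hypotheses of Lemma 5.1. On the grid,

$$w(x)U_T^0(x)=(1-x)w(x)\,S_T(x)-xw(x)\,S_T^*(1-x).$$

The lemma applies with $v(x)=(1-x)w(x)$ and with $v(x)=(1-x)w(1-x)$, since the factor $1-x$ removes the singularity at 1. So both terms are regular, and $w_TU_T^0\Rightarrow wB$. This proves a).

*The signal.* Riemann integrability gives $h_T\to h$ uniformly. Also $|h_T(x)|\le2\|g\|_\infty x_T(1-x_T)$ and $|h(x)|\le2\|g\|_\infty x(1-x)$. So $w_Th_T$ and $wh$ are uniformly small near the endpoints, and

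$$\|w_Th_T-wh\|_\infty\to0. \tag{5.6}$$

If $\lambda_T\to\ell$, then (5.3) yields $w_TU_T/\tau\Rightarrow w(B+\ell h)$, which proves b). If $\lambda_T\to\infty$, it yields $\mathcal T_q/\lambda_T^2\to\|wh\|_q^2>0$ in probability, which proves c). ∎

**Proof of Theorem 2.1 d).** Write $B(x)=W(x)-xW(1)$. Let $\phi\not\equiv0$ be Lipschitz with $\phi(0)=\phi(1)=0$, and put $\zeta=\int\phi'\,dW/\int\phi'^2$. Then $\operatorname{cov}(B(x),\zeta)=\phi(x)\operatorname{var}\zeta$. Hence $B^\perp=B-\zeta\phi$ is independent of the non-degenerate normal variable $\zeta$.

For continuity, take $\phi(x)=x(1-x)$ and condition on $f=w(B^\perp+\ell h)$. It suffices to show that the convex function $s\mapsto\|f+sw\phi\|_q^2$ is constant on no interval, since it then takes each value at most twice. For $q=2$ it is a non-constant quadratic. For $q=\infty$, a constant value would be positive. At an interior point $s$ of the interval, the supremum would then be attained at some $x$ with $w(x)\phi(x)\ne0$, because $f$ vanishes wherever $w\phi$ does. Moving $s$ in one direction would increase the norm, a contradiction.

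For monotonicity we use the inequality of Anderson (1955), in the form given by Bogachev (1998, Section 2.8). It states that if $G$ is a centered Gaussian element of a separable Banach space, $A$ is a closed symmetric convex set and $u$ is a vector, then $P(G+\ell u\in A)$ is nonincreasing in $\ell\ge0$. Hence $F_\ell(c)$ is nonincreasing in $\ell$.

Taking $\phi=h$ shows that $F_\ell(c)=E\chi(\zeta+\ell)$, where $\chi(s)=P(\|w(B^\perp+sh)\|_q^2\le c)$. As a Gaussian convolution of a bounded function, this is real analytic in $\ell$. It is positive at 0 and tends to 0 at infinity, so it is constant on no interval. ∎

**Proof of Proposition 2.2.** Part a) is the Cauchy–Schwarz inequality for $\langle\Sigma^{-1/2}\Delta,\Sigma^{1/2}p\rangle$.

Put $u=\Lambda^{-1/2}\Delta$ and $A=\Lambda^{-1/2}\Sigma\Lambda^{-1/2}$. Then

$$\mathcal E_1^2(\Delta,\Lambda^{-1}\Delta)=\frac{\|u\|^4}{u^\top Au}\ge\frac{\|u\|^2}{\operatorname{tr}A},$$

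with equality exactly when $A$ is a multiple of $uu^\top$. This is b).

For c), write $r=G/\|G\|$ with $G$ standard normal in $\mathbb R^d$. The ratio in question is $Q_1/Q_2$, where $Q_1=\langle u,G\rangle^2/\|u\|^2$ and $Q_2=G^\top AG/\operatorname{tr}A$. By diagonalization, each $Q_k$ is a convex combination of $\chi_1^2$ variables. The function $\psi(s)=s+s^{-1/4}$ is convex, so Jensen's inequality gives $E\psi(Q_k)\le E\psi(\chi_1^2)<\infty$.

Put $D=2E\psi(\chi_1^2)/\epsilon$. By Markov's inequality, both $Q_k$ lie in $[D^{-4},D]$ with probability at least $1-\epsilon$. Take $C_\epsilon=D^5$. ∎

**Proof of Theorem 3.1.** We repeat the three steps of the proof of Theorem 2.1. Put $\xi_{i,t}=e_{i,t}/\sigma_i$, and let $V_T^0$ be $V_T$ computed from the errors alone.

*Quadratic forms.* If $b_{st}=b_{ts}$ are uniformly bounded and $T^{-2}\sum_{s,t}b_{st}^2\to\gamma$, then

$$\frac1{T\sqrt d}\sum_{i=1}^d\sum_{s,t=1}^Tb_{st}\big(\xi_{i,s}\xi_{i,t}-1_{\{s=t\}}\big)\to N(0,2\gamma)\quad\text{in distribution}. \tag{5.7}$$

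Indeed, the terms with $s=t$ have total variance $O(\sum_i\kappa_i/(dT))=o(1)$. The rest is $d^{-1/2}\sum_iQ_i$, where the variables $Q_i=T^{-1}\sum_{s\ne t}b_{st}\xi_{i,s}\xi_{i,t}$ are independent and centered. Their common variance is $2T^{-2}\sum_{s\ne t}b_{st}^2\to2\gamma$.

In the expansion of $EQ_i^4$, a term vanishes unless each time index in it occurs at least twice. This leaves $O(T^4)$ terms. No index occurs more than four times, because $s\ne t$. Since $E|\xi_{i,t}|^m\le\kappa_i^{m/4}$ for $m\le4$, each term is $O(\kappa_i^2/T^4)$. Therefore

$$d^{-2}\sum_iEQ_i^4=O\Big(d^{-2}\max_i\kappa_i\sum_i\kappa_i\Big)=o(1),$$

and Lyapunov's theorem proves (5.7).

*The noise.* Apply (5.7) to linear combinations of the arrays $c_x(s)c_x(t)$. By (5.5), the finite dimensional limits of $V_T^0$ are centered Gaussian with covariance $2(x\wedge y-xy)^2$, which is the covariance of $\Gamma$. The process $w\Gamma$ is continuous on $[0,1]$, because almost surely $W(s)=O(s^{1/4})$ at 0 and $W(s)=O(s^{3/4})$ at infinity.

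Consider the martingale

$$M_T(k/T)=\frac1{T\sqrt d}\sum_{i=1}^d\bigg(\Big(\sum_{t\le k}\xi_{i,t}\Big)^2-k\bigg),$$

and its counterpart $M_T^*$ for the reversed sample. The $i$-th summand has variance $2k(k-1)+k(\kappa_i-1)$, so $EM_T^2(x)\le Kx$ for a constant $K$. Taking $b_{st}=1_{\{Tx<s\vee t\le Ty\}}$ in (5.7) shows that $M_T(y)-M_T(x)$ is asymptotically centered normal with variance $2(y^2-x^2)\le4(y-x)$. By (1.1), on the grid,

$$V_T^0(x)=(1-x)M_T(x)+xM_T^*(1-x)-x(1-x)M_T(1).$$

After multiplication by $w$, the first two terms are regular by Lemma 5.1, with the same functions $v$ as before. The third is a fixed continuous function times an $O_P(1)$ variable. Hence $w_TV_T^0\Rightarrow w\Gamma$.

*The signal.* Expanding the squares gives

$$V_T=V_T^0+\lambda_T^2h_T^2+2d^{-1/4}\lambda_Th_TU_T^0,$$

where $U_T^0$ is the process in (5.3) for $p=\Sigma^{-1}\Delta$, or for any $p$ if $\Delta=0$. The bound (5.2) uses only second moments, so $\|U_T^0\|_\infty\le2\|S_T\|_\infty=O_P(1)$. By (5.6), the weighted cross term is uniformly $O_P(d^{-1/4}\lambda_T)$, and $w_Th_T^2\to wh^2$ uniformly. This proves a) and b).

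Finally, $\int w\Gamma$ is normal with positive variance, and $\max w\Gamma$ is finite and at least $\int w\Gamma$. So both null limits are non-degenerate. If $wh\not\equiv0$, then $\max wh^2\ge\int wh^2>0$, and the efficiency statement follows. ∎
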